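\documentclass[prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\plus}{|+\rangle}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Regular trees are not the worst case for quantum approximate optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-loop conjecture asserts that, among regular graphs of a given
degree, the quantum approximate optimization algorithm has its worst
MaxCut approximation ratio on bipartite graphs of large girth. We disprove
it for every sufficiently large degree $d$. There is a connected bipartite
$d$-regular graph on which the depth-two algorithm, with its angles
optimized for that graph, falls short of the conjectured guarantee by
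$\Omega(d^{-1/2})$. We also determine the best worst-case guarantee
available from instance-independent angles with phases of order
$d^{-1/2}$. At every constant depth it is
$\frac12+(1+o(1))/(2\sqrt{ed})$, the same as at depth one.
\end{abstract}
\maketitle

Shallow quantum circuits are widely studied as heuristics for
combinatorial optimization. The standard example is the quantum
approximate optimization algorithm (QAOA) applied to MaxCut~\cite{FGG14}.
At depth $p$ it has $2p$ parameters,
$\theta=(\gamma_1,\beta_1,\ldots,\gamma_p,\beta_p)$, called angles. Few
worst-case guarantees are known beyond the smallest depths, and searching
for good angles is expensive. It is therefore common to optimize the
angles once, on a regular tree, and to reuse them on other graphs of the
same degree~\cite{WurtzLykov,Augustino,Guo}.

Let $f_G(\theta)$ be the expected fraction of the edges of $G$ that the
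algorithm cuts. The \emph{approximation ratio} $\alpha_G(\theta)$ is the
expected size of the cut divided by that of a maximum cut, so that
$\alpha_G=f_G$ for bipartite $G$. On all $d$-regular graphs of girth at
least $2p+2$, $f_G$ is the same function $f_T$, that of the $d$-regular
tree $T$. At depth one the tree value is attained on every edge of any
triangle-free $d$-regular graph, and equals~\cite{Wang}
\begin{equation}
 f_T=\tfrac12+\tfrac12\sin4\beta_1\,\sin\gamma_1\cos^{d-1}\gamma_1 .
 \label{eq:one}
\end{equation}
Its maximum is $\frac12+(\nu+o(1))/\sqrt d$, where
$\nu=1/(2\sqrt e)\approx0.303$. Marwaha evaluated $f_T$ at depth
two~\cite{Marwaha}, and Basso \emph{et al.} gave a recursion for all
depths~\cite{Basso}. Numerically, the optimized coefficient of $d^{-1/2}$
rises to about $0.41$ at $p=2$ and $0.64$ at $p=11$.

Bipartite graphs of large girth show that no worst-case guarantee can
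exceed $\max f_T$~\cite{FGG20}. Wurtz and Love conjectured that they are
the worst instances~\cite{WurtzLove}. Their \emph{large-loop conjecture}
was posed in a study of cubic graphs and later taken up for arbitrary
degree~\cite{WurtzLykov,Binkowski}. It reads
\begin{equation}
 \max_\theta\alpha_G(\theta)\ \ge\ \max_\theta f_T(\theta)
 \qquad\text{for every $d$-regular graph $G$.}
 \label{eq:conj}
\end{equation}
The stronger \emph{fixed-angle conjecture} says that the angles which are
optimal for the tree already achieve this ratio on $G$. Both hold for
$d=3$ and $p\le2$~\cite{WurtzLove}, and both are supported by extensive
numerics on cubic graphs~\cite{WurtzLykov,Augustino}. Binkowski recently
refuted the fixed-angle conjecture~\cite{Binkowski}. A counterexample to
Eq.~(\ref{eq:conj}) has to do more, since it must defeat every choice of
angles. The following example shows the effect that we will use.

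\begin{example}
Call two vertices \emph{twins} if they have the same neighbors. After one
layer, the spins of two twins have correlation
$\frac12\sin^22\beta_1\,(1-\cos^d2\gamma_1)$, which is of order one at the
angles maximizing Eq.~(\ref{eq:one}). If the neighbors of a vertex in a
bipartite graph come in classes of $t$ twins, the sum of their spins then
has variance at least of order $td$. On the tree the variance is of order
$d$. A second phase angle of order $d^{-1/2}$ thus rotates this vertex by a
random angle that is large when $t$ is large.
\end{example}

Here we prove that such classes of twins suppress the gain from every layer
after the first, at any constant depth. We deduce that Eq.~(\ref{eq:conj})
is false at depth two for all large $d$. We also show that, for every depth
$p$ and every constant $\Gamma>1$,
\begin{equation}
 \sup_{\theta:\ |\gamma_j|\le\Gamma/\sqrt d}\ \ \inf_G\ \alpha_G(\theta)
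 =\frac12+\frac{\nu+o(1)}{\sqrt d}\qquad(d\to\infty),
 \label{eq:fixed}
\end{equation}
where $G$ ranges over finite simple $d$-regular graphs. This is the scaling
of the phases used in Ref.~\cite{Basso}. To leading order, none of the
improvement with depth found there survives as a worst-case guarantee for
fixed angles.

We place a qubit with Pauli operators $X_u,Y_u,Z_u$ on each vertex of
$G=(V,E)$, and write
\[
 H=\sum_{uv\in E}Z_uZ_v,\qquad h_u=\sum_{v\sim u}Z_v,\qquad
 U_j=e^{i\gamma_jH/2},\qquad R_j=e^{-i\beta_j\sum_uX_u}.
\]
The algorithm prepares $R_pU_p\cdots R_1U_1\plus$, where $\plus$ is the
state with all $X_u=1$. Then $f_G=\frac12-\av{H}/(2|E|)$. We call
$a_G=\sqrt d\,(f_G-\frac12)$ the \emph{advantage}. At every stage the state
is invariant under the spin flip $\prod_uX_u$. With $c_j=\cos2\beta_j$ and
$s_j=\sin2\beta_j$, the layers act by
\begin{equation}
 U_j^\dagger Y_uU_j=\cos(\gamma_jh_u)Y_u-\sin(\gamma_jh_u)X_u,\quad
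 R_j^\dagger Z_uR_j=c_jZ_u+s_jY_u,\quad
 R_j^\dagger Y_uR_j=c_jY_u-s_jZ_u .
 \label{eq:rules}
\end{equation}
Each phase layer enlarges the support of an operator by at most one step.
An expectation on an edge can therefore be computed in any induced subgraph
that contains all vertices within distance $p$ of that edge. Let
$\av{\cdot}_j$ denote expectation just after $U_j$, and
$\av{\cdot}_{p+1}$ expectation in the final state. Then
\begin{equation}
 \av{Z_uZ_v}_{j+1}=c_j^2\av{Z_uZ_v}_j+c_js_j\av{Y_uZ_v+Z_uY_v}_j
 +s_j^2\av{Y_uY_v}_j .
 \label{eq:step}
\end{equation}

On a $d$-regular graph, adding $\pi$ to $\gamma_j$ multiplies $U_j$ by
$\prod_uZ_u^d$, up to a phase. This has the same effect on $f_G$ as
multiplying $\beta_j,\ldots,\beta_p$ by $(-1)^d$. We may therefore assume
throughout that $|\gamma_j|\le\pi/2$. For $0<\kappa\le1$, call $\theta$
\emph{$\kappa$-nondegenerate} if
\[
 \kappa\le\sqrt d\,|\gamma_j|\le1/\kappa\quad(1\le j\le p),\qquad
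 |s_j|\ge\kappa\quad(1\le j<p).
\]
We also use
$\mu_d=\max_\gamma\sin\gamma\cos^{d-1}\gamma=(2\nu+o(1))/\sqrt d$, which is
attained at $\sin\gamma=d^{-1/2}$.

We start with the tree. To rule out all angles at depth two, we need to
know that the good ones are nondegenerate.

\begin{theorem}\label{th:tree}
Let $p=2$. There are $\eta,\kappa>0$ such that, for all large $d$, we have
$\max_\theta a_T(\theta)\ge\nu+4\eta$, and every $\theta$ with
$a_T(\theta)\ge\nu+2\eta$ is $\kappa$-nondegenerate.
\end{theorem}

The proof uses a closed formula for $f_T$. Such a formula appears in
Ref.~\cite{Marwaha}; we derive it in the form that we need. Put $D=d-1$,
$c=c_1$, $s=s_1$, $\chi_j=\cos\gamma_j$, $\sigma_j=\sin\gamma_j$, and
\[
 \rho=\chi_1^D,\qquad w=\chi_2+is\rho\sigma_1\sigma_2,\qquad
 r_\pm=\chi_1\chi_2\mp c\sigma_1\sigma_2,\qquad
 r'_\pm=\chi_1\sigma_2\pm c\sigma_1\chi_2 .
\]

\begin{lemma}\label{lem:formula}
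At depth two,
$a_T=-\frac12\sqrt d\,[\,c_2^2P_0+2c_2s_2(P_1+P_2)+s_2^2P_3\,]$, where
\begin{align*}
 P_0&=-2cs\rho\sigma_1, &
 P_1&=s\,\mathrm{Re}\,[(s\rho\sigma_1\chi_2+i\sigma_2)w^D],\\
 P_2&=-\tfrac12\sum_\pm(1\pm c)\,r'_\pm r_\pm^D, &
 P_3&=s\sigma_1\,\mathrm{Re}(w^D)\sum_\pm(c\pm1)\,r_\pm^D .
\end{align*}
\end{lemma}

\begin{proof}
Equation~(\ref{eq:one}) gives $\av{Z_uZ_v}_2=P_0$. By Eq.~(\ref{eq:step})
it remains to show that $\av{Y_uZ_v}_2=P_1+P_2$ and $\av{Y_uY_v}_2=P_3$.
Conjugating $Y_u$ by $U_2$ and then by $R_1$ gives
\[
 \sum_{\epsilon=\pm1}L_\epsilon\prod_{x\sim u}
 [\chi_2+i\epsilon\sigma_2(cZ_x+sY_x)],\qquad
 L_\epsilon=\tfrac12(cY_u-sZ_u+i\epsilon X_u).
\]
For $Y_uZ_v$, the factor at $v$ is replaced by
$i\epsilon\sigma_2+\chi_2(cZ_v+sY_v)$.

We take the expectation in $U_1\plus$ by fixing $Z_u=z$ in the ket and
$Z_u=z'$ in the bra. Each pair $(z,z')$ carries weight $\frac12$, and the
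subtrees at $u$ decouple. An operator $O$ at a neighbor of $u$ contributes
$\frac12\mathrm{Tr}[Oe^{i\gamma_1zZ/2}(1+\rho X)e^{-i\gamma_1z'Z/2}]$. For
$O=1,Z,Y$ this equals $1,\,0,\,-z\rho\sigma_1$ when $z'=z$, and
$\chi_1,\,iz\sigma_1,\,0$ when $z'=-z$. The factors are therefore
\[
 \begin{array}{c|ccc}
  &\langle z'|L_\epsilon|z\rangle&\text{neighbor }x\ne v&\text{neighbor }v\\
  \hline
  z'=z&-sz/2&\ \chi_2-i\epsilon zs\rho\sigma_1\sigma_2\ &
     i\epsilon\sigma_2-zs\rho\sigma_1\chi_2\\
  z'=-z&\ i(cz+\epsilon)/2\ &\chi_1\chi_2-\epsilon zc\sigma_1\sigma_2&
     i\epsilon\chi_1\sigma_2+izc\sigma_1\chi_2
 \end{array}
\]
and summing over $\epsilon$ and $z$ gives $P_1$ from the first row and
$P_2$ from the second.

The operator $Y_uY_v$ commutes with the gate of $U_2$ on the edge $uv$.
Summing out the other $D$ neighbors of $u$ by the same table leaves the
operator $-s\,\mathrm{Re}(w^D)Z_u+\frac12\sum_\pm(c\pm1)r_\pm^D\,Y_u$, and
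likewise at $v$. In the remaining two-qubit state
$e^{i\gamma_1Z_uZ_v/2}\plus$ we have $\av{ZZ}=\av{YY}=0$ and
$\av{YZ}=\av{ZY}=-\sigma_1$. This gives $P_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tree}]
Put $x=\sqrt d\,\sigma_1$ and $y=\sqrt d\,\sigma_2$. If $x,y,\beta_1,\beta_2$
have finite limits as $d\to\infty$, denoted by the same letters, then
$\rho$ tends to $e^{-x^2/2}$ and
\begin{align*}
 \sqrt d\,P_0&\to-2cs\rho x,\\
 \sqrt d\,P_1&\to se^{-y^2/2}\,[\,s\rho x\cos(s\rho xy)-y\sin(s\rho xy)\,],\\
 \sqrt d\,P_2&\to-\tfrac12\rho\,e^{-y^2/2}\sum_\pm(1\pm c)(y\pm cx)e^{\mp cxy},\\
 \sqrt d\,P_3&\to s\rho x\,e^{-y^2}\cos(s\rho xy)\sum_\pm(c\pm1)e^{\mp cxy}.
\end{align*}
At $y=0$ the limit of $a_T$ is
$\frac12xe^{-x^2/2}\sin(4\beta_1+4\beta_2)$. This is at most $\nu$, with
equality for $x=1$ and $\beta_1=\beta_2=\pi/16$. At that point the
$y$-derivatives of the four limits are $0$, $0$, $-\rho s^2$ and
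$-2\rho sc$. The $y$-derivative of the limiting advantage is thus
$\rho ss_2\sin(2\beta_1+2\beta_2)>0$. A small $y>0$ proves the first
assertion for some $\eta>0$.

Suppose that the second assertion fails for every $\kappa$. There is then a
sequence with $d\to\infty$ and $a_T\ge\nu+2\eta$, along which
$\beta_1,\beta_2$ converge, $x,y$ converge in $[-\infty,\infty]$, and either
one of $x,y$ is unbounded or $xys\to0$. We show that $\limsup a_T\le\nu$ in
each case, a contradiction.

We have $r_\pm^2+r_\pm'^2=1-s^2\sigma_1^2$, so $|P_2|\le\mu_d$. Also
$|P_0|\le\mu_d$. Call a term negligible if it is $o(d^{-1/2})$. By
Lemma~\ref{lem:formula}, it suffices that $P_1$, $P_3$ and one of $P_0,P_2$
be negligible. Since $|w|^2\le1-(1-\mu_d^2)\sigma_2^2$ and
$|r_\pm|\le\cos(|\gamma_1|-|\gamma_2|)$, for large $d$ we have
\[
 \rho\le e^{-x^2/4},\qquad |w|^D\le e^{-y^2/4},\qquad
 M:=\max_\pm|r_\pm|^D\le\min\{e^{-s^2x^2/4},\,e^{-(|x|-|y|)^2/4}\},
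\]
\[
 \sqrt d\,|P_1|\le(\rho|x|+|y|)|w|^D,\qquad
 \sqrt d\,|P_2|\le(|x|+|y|)M,\qquad
 \sqrt d\,|P_3|\le2|sx|\,M|w|^D .
\]

If $|y|\to\infty$, then $P_1$ and $P_3$ are negligible. So is $P_0$ when
$|x|\to\infty$, and so is $P_2$ when $x$ is bounded.

If $y$ is bounded and $|x|\to\infty$, then $P_0$ and $P_3$ are negligible.
So is $P_1$, because $\rho x\to0$ and $D\arg w=O(\rho|xy|)\to0$.

If both are bounded, we use the limits above. The case $y\to0$ has already
been treated. If $xs\to0$, then $P_0$, $P_1$ and $P_3$ are negligible.
\end{proof}

We now turn to graphs with short cycles. Our main result is the following.

\begin{theorem}\label{th:main}
Let $p=2$. There is $\delta>0$ such that for every sufficiently large $d$
some connected simple bipartite $d$-regular graph $G$ satisfies
\[
 \max_\theta\alpha_G(\theta)\le\max_\theta f_T(\theta)-\delta/\sqrt d .
\]
\end{theorem}

Most of $G$ will look like the tree, which forces the angles to be good for
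the tree. A small part of $G$ will perform badly at all such angles. We
obtain that part from $K_{d,d}$ by passing to a cover in which only the
short cycles created by classes of twins remain. Recall that a finite
connected graph has finite connected covers of arbitrarily large girth,
because free groups are residually finite. The depth $p$ is now arbitrary.

\begin{definition}
Let $t\ge2$, $d\ge2t$ and $k=\lfloor d/(2t)\rfloor$. Take the complete
bipartite graph with $k$ \emph{large} and $d-kt$ \emph{small} nodes on each
side. Let $F$ be a finite connected cover of it with girth greater than
$2p+3$, each node inheriting its type. The graph $W=W_{d,t}$ is obtained
from $F$ by replacing each large node with $t$ vertices, each small node
with one vertex, and each edge with a complete bipartite graph.
\end{definition}

The graph $W$ is connected, simple, bipartite and $d$-regular. Each node has
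$k$ large neighbors and at least $d/2$ small ones. Balls of radius $p+1$ in
$F$ induce trees, so $f_W$ does not depend on the choice of $F$.

\begin{theorem}\label{th:collapse}
For all $p$, $\kappa$ and $\varepsilon>0$ there is $t$ such that, for all
large $d$ and every $\kappa$-nondegenerate $\theta$,
\[
 \Bigl|\,a_W(\theta)-\tfrac12\sqrt d\,\sin4\beta_1\sin\gamma_1
 \cos^{d-1}\gamma_1\prod_{j=2}^pc_j^2\,\Bigr|\le\varepsilon .
\]
In particular, $a_W(\theta)\le\nu+2\varepsilon$.
\end{theorem}

We use a sum over histories, as in Ref.~\cite{Basso}, but applied to the
total spin $S_A=\sum_{u\in A}Z_u$ of a node $A$. Restrict the circuit to the
ball of radius $p+1$ about $A$ in $F$. Deleting $A$ leaves one
\emph{branch} for each neighbor $B$ of $A$. For an operator $O$ on a branch,
write
\[
 O(\tau)=V_{\tau-1}^\dagger OV_{\tau-1},\qquad
 V_\tau=R_\tau U_\tau\cdots R_1U_1,\qquad V_0=1,
\]
where the gates are those of the isolated branch. We abbreviate $S_B(\tau)$
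to $S(\tau)$.

A \emph{history} is a sequence $m=(m_1,\ldots,m_j)$ of eigenvalues of $S_A$.
There are at most $(t+1)^p$ histories. Let $\Pi_{m_\tau}$ be the spectral
projections of $S_A$. Inserting them at each phase layer, we find that the
state just after $U_j$ is
\begin{equation}
 \sum_m\xi(m)\otimes\bigotimes_{B\sim A}\psi_B(m),\qquad
 \psi_B(m)=U_jV_{j-1}\,e^{i\gamma_jm_jS(j)/2}\cdots
 e^{i\gamma_1m_1S(1)/2}\plus .
 \label{eq:hist}
\end{equation}
Here $\xi(m)=\Pi_{m_j}R_{j-1}\Pi_{m_{j-1}}\cdots R_1\Pi_{m_1}\plus$ is a
vector on the qubits of $A$. It has norm at most one and depends only on
$m$ and the angles $\beta_\tau$.

Two histories interfere only if they leave the branches in similar states.
The difficulty is that a difference in $m_j$ might be compensated by
differences at earlier times, as in a spin echo. The next lemma excludes
this.

\begin{lemma}\label{lem:fresh}
There is $b>0$, depending only on $p$ and $\kappa$, such that the following
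holds for large $d$. If $\theta$ is $\kappa$-nondegenerate, $B$ is large and
$2\le j\le p$, then the distance from $S(j)\plus$ to the span of
$\plus,S(1)\plus,\ldots,S(j-1)\plus$ is at least $bt$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor d/3\rfloor$. Mark the root $B$, and recursively mark
exactly $\ell$ small children of each marked node, down to depth $p-1$. Fix
$1\le r\le p-1$ and let $L$ be the set of marked nodes at depth $r$. Each of
them is a single qubit. An operator that commutes with all $Z_x$, $x\in L$,
is an operator-valued function of their values. Let $\mathcal E$ denote its
average over independent uniform values.

Consider a node at depth $i$. Its Pauli operators at time $\tau$ act
trivially on $L$ if $i+\tau-1<r$. If $i+\tau-1=r$, its operators $Z(\tau)$
commute with all $Z_x$, $x\in L$, since only the diagonal gate $U_1$ can
carry them to $L$. They depend only on the values at descendants of that
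node.

For a marked small node $y$ at depth $r-\tau+1$, put
$\bar Z_y=\mathcal EZ_y(\tau)$. We claim that $\bar Z_y^2$ is a scalar:
\begin{equation}
 \bar Z_y^2=1-q_\tau,\qquad q_1=1,\qquad
 q_{\tau+1}=s_\tau^2\,[\,1-(1-q_\tau\sin^2\gamma_\tau)^\ell\,].
 \label{eq:q}
\end{equation}
For $\tau=1$ we have $y\in L$ and $\bar Z_y=0$. Assume the claim at time
$\tau$, and let $N$ be a marked node at depth $r-\tau$. Write
$\mathbf J=\sum_{v\in N}(X_v(\tau),Y_v(\tau),Z_v(\tau))$. By
Eq.~(\ref{eq:rules}),
\begin{equation}
 S_N(\tau+1)=\mathbf n(\omega)\cdot\mathbf J,\qquad
 \mathbf n(\omega)=(-s_\tau\sin\omega,\ s_\tau\cos\omega,\ c_\tau),\qquad
 \omega=\gamma_\tau\Bigl(h_0+\sum_yZ_y(\tau)\Bigr).
 \label{eq:axis}
\end{equation}
Here $y$ runs over the marked children of $N$, and $h_0$ is the sum of
$Z(\tau)$ over the other neighboring qubits.

Both $h_0$ and $\mathbf J$ act trivially on $L$, and $h_0$ commutes with
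$\mathbf J$. The operators $Z_y(\tau)$ depend on disjoint parts of $L$, and
they commute with one another, with $h_0$ and with $\mathbf J$. The
$\bar Z_y$ therefore obey the same commutation relations. Any function of
$\omega$ is a multi-affine polynomial in the $Z_y(\tau)$, with coefficients
that are functions of $h_0$. The average $\mathcal E$ acts on it by
replacing each $Z_y(\tau)$ with $\bar Z_y$.

Now restrict to a joint eigenspace of $h_0$ and the $\bar Z_y$, which is
invariant under $\mathbf J$. There $\mathcal E$ acts on functions of
$\omega$ as an ordinary expectation $\mathbb E$, in which the $Z_y(\tau)$
are independent random signs with means $\pm\sqrt{1-q_\tau}$. In particular,
$|\mathbb Ee^{i\omega}|^2=(1-q_\tau\sin^2\gamma_\tau)^\ell$. If $N$ is
small, the components of $\mathbf J$ are Pauli operators, and so
\[
 \bar Z_N^2=(\mathbb E\mathbf n\cdot\mathbf J)^2=|\mathbb E\mathbf n|^2
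 =c_\tau^2+s_\tau^2|\mathbb Ee^{i\omega}|^2=1-q_{\tau+1}.
\]
This proves Eq.~(\ref{eq:q}).

For large $d$, nondegeneracy gives
$q_{\tau+1}\ge\kappa^2(1-e^{-\kappa^2q_\tau/4})$. The variance
$\upsilon=\ell\gamma_\tau^2q_\tau$ of the random angle $\omega$ is therefore
at least some $\upsilon_0>0$ that depends only on $p$ and $\kappa$. Since
$\omega-\mathbb E\omega$ is a sum of $\ell$ independent terms of size
$O(d^{-1/2})$, we have
$\mathbb Ee^{in(\omega-\mathbb E\omega)}=e^{-n^2\upsilon/2}+O(d^{-1/2})$ for
$n=1,2$. Hence, for every real $\varphi$ and large $d$,
\[
 \mathrm{Var}\cos(\omega+\varphi)
 =\tfrac12(1-e^{-\upsilon})
 [\,1-e^{-\upsilon}\cos(2\mathbb E\omega+2\varphi)\,]+O(d^{-1/2})
 \ge\tfrac14(1-e^{-\upsilon_0})^2 .
\]
With $b=\kappa^2(1-e^{-\upsilon_0})^2/4$, this says that
$\mathrm{Cov}(\mathbf n)\succeq b\,\mathrm{diag}(1,1,0)$. The matrix
$\mathbb E\,\mathbf n\mathbf n^T$ dominates $\mathrm{Cov}(\mathbf n)$ and
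has trace one. Its largest eigenvalue is thus at most $1-b$.

Apply this to $N=B$ and $\tau=r$. For a real symmetric positive
semidefinite matrix $Q$, the operator $\sum_{i,i'}Q_{ii'}J_iJ_{i'}$ is a sum
of squares of Hermitian operators. Equation~(\ref{eq:axis}) therefore gives
the operator inequalities
\begin{equation}
 \mathcal E[S(r+1)^2]\le(1-b)\,\mathbf J^2,\qquad
 \mathcal E[S(r+1)^2]-[\mathcal ES(r+1)]^2\ge b\,[\,\mathbf J^2-S(r)^2\,].
 \label{eq:two}
\end{equation}
The gates act on $B$ only through components of its total spin, so they
commute with its square. Thus $\mathbf J^2\plus=t(t+2)\plus$. Also,
$\mathcal E$ preserves expectations in $\plus$. The first inequality, for
the various choices of $r$, together with $\langle+|S(1)^2\plus=t$, shows
that
\[
 \langle+|S(\tau)^2\plus\le(1-b)\,t(t+2)\qquad(1\le\tau\le p).
\]

Finally take $r=j-1$, and let $\Pi_L$ project the qubits of $L$ onto their
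initial state. It fixes $\plus$ and $S(\tau)\plus$ for $\tau<j$, while
$\Pi_LS(j)\plus=[\mathcal ES(j)]\plus$. By the second inequality in
Eq.~(\ref{eq:two}),
\[
 \|(1-\Pi_L)S(j)\plus\|^2
 \ge b\,[\,t(t+2)-\langle+|S(j-1)^2\plus\,]\ge b^2t^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:collapse}]
Fix $t$ and let $d\to\infty$. Implied constants may depend on $p$, $\kappa$
and $t$. Let $uv$ be an edge of $W$, with $u\in A$ and $v\in B$. We bound
$\av{Y_uO_v}_j$ for $O\in\{Y,Z\}$ and $2\le j\le p$. By
Eq.~(\ref{eq:hist}),
\begin{equation}
 \av{Y_uO_v}_j=\sum_{m,m'}\langle\xi(m')|Y_u|\xi(m)\rangle\,
 \langle\psi_B(m')|O_v|\psi_B(m)\rangle
 \prod_{B'\sim A,\ B'\ne B}\langle\psi_{B'}(m')|\psi_{B'}(m)\rangle .
 \label{eq:corr}
\end{equation}

The first factor has modulus at most one. It vanishes unless
$|m_j-m'_j|=2$, because $Y_u$ flips one spin of $A$.

For the second factor, let $\psi_B(0)$ be given by Eq.~(\ref{eq:hist}) with
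all $m_\tau=0$. Spin-flip symmetry gives
$\langle\psi_B(0)|O_v|\psi_B(0)\rangle=0$. Moreover,
$\|\psi_B(m)-\psi_B(0)\|\le\frac12t^2\sum_\tau|\gamma_\tau|$. The second
factor thus has modulus at most $pt^2/(\kappa\sqrt d)$.

Each remaining factor has the form $\langle+|\Omega\plus$ with $\Omega$
unitary. In operator norm,
\[
 \Omega=1+i\Lambda+O(1/d),\qquad
 \Lambda=\tfrac12\sum_{\tau\le j}\gamma_\tau(m_\tau-m'_\tau)\,S_{B'}(\tau).
\]
In the terms that contribute, the coefficient of $S_{B'}(j)$ in $\Lambda$
is $\pm\gamma_j$. If $B'$ is large, Lemma~\ref{lem:fresh} then gives
\[
 1-|\langle+|\Omega\plus|^2
 =\bigl\|(1-\plus\langle+|)\,\Omega\plus\bigr\|^2
 \ge\frac{b^2\kappa^2t^2}{d}-O(d^{-3/2}).
\]
There are at least $k-1=(1+o(1))\,d/(2t)$ such nodes. For large $d$, the
product in Eq.~(\ref{eq:corr}) therefore has modulus at most
$2e^{-b^2\kappa^2t/4}$. Altogether,
\[
 \sqrt d\,|\av{Y_uO_v}_j|\le\varepsilon_t
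 :=2p\kappa^{-1}t^2(t+1)^{2p}e^{-b^2\kappa^2t/4}.
\]

The same bound holds with $u$ and $v$ exchanged. Equation~(\ref{eq:step})
now gives
$|\av{Z_uZ_v}_{j+1}-c_j^2\av{Z_uZ_v}_j|\le2\varepsilon_t/\sqrt d$ for
$2\le j\le p$. Since $W$ is triangle-free, $\av{Z_uZ_v}_2$ is given by
Eq.~(\ref{eq:one}). The total error in $a_W$ is at most $p\varepsilon_t$.
As $b$ does not depend on $t$, this is below $\varepsilon$ for large $t$.
\end{proof}

At other angles the advantage on $W$ may be much larger than on the tree.
It is nevertheless bounded independently of $d$. We show this by a variant
of the indistinguishability argument of Ref.~\cite{FGG20}.

\begin{lemma}\label{lem:apriori}
For all angles, $|a_W(\theta)|\le t^2$.
\end{lemma}

\begin{proof}
Let $F$ have $n$ nodes, and hence at most $nd/2$ edges. Give the edges
independent uniform signs $\zeta_{AB}$. For each $z\in\{\pm1\}^n$,
Hoeffding's inequality bounds the probability of
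$|\sum\zeta_{AB}z_Az_B|\ge n\sqrt d$ by $2e^{-n}$. Since
$2^{n+1}e^{-n}<1$, some choice of signs avoids all these events. The sum is
multi-affine in $z$, so the bound extends to $z\in[-1,1]^n$. Thus
$H'=\sum\zeta_{AB}S_AS_B$ has norm at most $t^2n\sqrt d$.

Run the circuit with $H'$ in place of $H$. On a ball of radius $p+1$ in $F$,
which is a tree, the signs can be removed by conjugating with $X$ on all
qubits of suitable nodes. This conjugation fixes $\plus$ and the gates
$R_j$. Hence each term $\zeta_{AB}S_AS_B$ has the same expectation in the
new circuit as $S_AS_B$ has in the original one. It follows that
$|\av H|\le t^2n\sqrt d$. The graph $W$ has at least $nd/2$ edges, so
$|f_W-\frac12|\le t^2/\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\eta$ and $\kappa$ from Theorem~\ref{th:tree}, and put
$a^*=\max_\theta a_T(\theta)\ge\nu+4\eta$. By Theorem~\ref{th:collapse} we
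can fix $t$ so that, for large $d$, $a_W\le\nu+\eta$ at all
$\kappa$-nondegenerate angles. Fix a rational number $\lambda$ with
$0<\lambda\le\min\{1/3,\eta/t^2\}$.

Let $G_0$ be a disjoint union of copies of $W$ and copies of a connected
cover of $K_{d,d}$ of large girth. Choose the numbers of copies so that a
fraction $\lambda$ of the edges lies in copies of $W$. Then
$a_{G_0}=(1-\lambda)a_T+\lambda a_W$. If $\theta$ is
$\kappa$-nondegenerate,
\[
 a_{G_0}\le(1-\lambda)a^*+\lambda(\nu+\eta)\le a^*-3\lambda\eta .
\]
Otherwise $a_T<\nu+2\eta$, and Lemma~\ref{lem:apriori} gives
\[
 a_{G_0}\le\nu+2\eta+\lambda t^2\le a^*-\eta\le a^*-3\lambda\eta .
\]

It remains to make the graph connected. Given edges $uv$ and $u'v'$ in
different components, with $u,u'$ on the same side, replace them by $uv'$
and $u'v$. A regular bipartite graph of degree at least two has no bridge,
so this merges the two components. The graph stays simple, bipartite and
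$d$-regular. Repeat until a connected graph $G$ is reached.

The number of edges whose expectations are affected by one replacement is
bounded in terms of $d$ and $p$. By taking covers of sufficiently large
girth, we can make every component of $G_0$ as large as we wish. We can thus
arrange that $|a_G-a_{G_0}|\le\lambda\eta$ for all $\theta$. Since
$\alpha_G=f_G$, the theorem holds with $\delta=2\lambda\eta$.
\end{proof}

Lastly, we consider angles chosen without looking at the graph.

\begin{theorem}\label{th:fixed}
Equation~(\ref{eq:fixed}) holds for every $p\ge1$ and every $\Gamma>1$. It
also holds if the infimum is restricted to connected bipartite graphs.
\end{theorem}

The angles may now be degenerate, or may approach degenerate values as $d$
grows. We handle this with a continuity estimate.

\begin{lemma}\label{lem:cont}
Fix $p$ and $t$. Let $\theta_d$ and $\theta'_d$ be two sequences of angles
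for which $(\sqrt d\,\gamma_j,\beta_j)_{j\le p}$ has the same finite limit.
Then $a_W(\theta_d)-a_W(\theta'_d)\to0$.
\end{lemma}

\begin{proof}
Consider the subtree below any node of a branch, as an isolated system. Its
\emph{root correlations} are the numbers $\langle+|OO'\plus$, where $O$ and
$O'$ are Pauli operators on qubits of the root, each evolved to some stage
of the circuit. We claim that they differ by $o(1)$ between the two
sequences, uniformly over subtrees. We use induction on the height.

Expand over histories of the root as in Eq.~(\ref{eq:hist}), inserting the
two Pauli operators at their respective stages. This gives a bounded number
of terms. Each is a continuous function of the angles $\beta_j$ times a
product of at most $d$ overlaps, one for each child. At height zero the
product is empty.

In the Taylor expansion of an overlap, the linear term vanishes by spin-flip
symmetry. The overlap is thus $1$, plus a quadratic form in the $\gamma_j$,
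plus $O(d^{-3/2})$. The coefficients of the form are fixed linear
combinations of the root correlations of the child. By induction, each
overlap differs by $o(1/d)$ between the two sequences. The overlaps have
modulus at most one, so their products differ by $o(1)$. This proves the
claim.

Now use Eq.~(\ref{eq:corr}) with $j=p$, and its analogue with $Z_u$ in place
of $Y_u$. The first factor and the product of overlaps each differ by
$o(1)$. The second factor is a linear form in the $\gamma_j$, whose
coefficients are combinations of root correlations, plus $O(1/d)$. It is
therefore $O(d^{-1/2})$, and it differs by $o(d^{-1/2})$.
Equation~(\ref{eq:step}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fixed}]
For the upper bound, take any sequence $\theta_d$ of admissible angles. Pass
to a subsequence along which $(\sqrt d\,\gamma_j,\beta_j)$ converges to
$(g_j,\beta_j^*)$ for each $j$. Let $\theta'_d$ have the angles
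$(g_j/\sqrt d,\beta_j^*)$.

If $g_j=0$, the $j$th phase layer of $\theta'_d$ can be deleted and the two
adjacent gates $R$ merged. For $j=1$ the gate $R_1$ is deleted too, since it
acts on $\plus$ by a phase. If $\sin2\beta_j^*=0$ with $j<p$, then $R_j$ is,
up to a phase, the identity or the spin flip. It can be deleted and the two
adjacent phase layers merged. These steps do not change $f_G$ on any graph.

Repeating them, we reach either the empty circuit, whose advantage is zero,
or a circuit of depth at most $p$ that is $\kappa$-nondegenerate for some
$\kappa$ independent of $d$. Given $\varepsilon>0$,
Theorem~\ref{th:collapse} provides $t$ with
$a_W(\theta'_d)\le\nu+2\varepsilon$ for large $d$. By Lemma~\ref{lem:cont},
$\limsup a_W(\theta_d)\le\nu+2\varepsilon$. Since $W$ is connected and
bipartite, the upper bound follows.

The lower bound needs only depth one. We include the short argument for
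completeness. Take $\beta_1=\pi/8$, $\sin\gamma_1=d^{-1/2}$, and all other
angles zero. Put $e_d=1-1/d$ and $f_1=(1+\mu_d)/2$. By the depth-one formula
of Ref.~\cite{Wang}, an edge lying in $\Delta$ triangles is cut with
probability
\[
 f_1-\tfrac18\,e_d^{\,d-1-\Delta}\,[\,1-(1-2/d)^\Delta\,].
\]
Since $1-2/d\le e_d^2$, the subtracted term is at most
\[
 \frac1{4d}\sum_{i=0}^{\Delta-1}e_d^{\,d-1-\Delta+2i}
 \le\frac{\Delta}{8d}\bigl(1+e_d^{\,2d-4}\bigr)\le\frac{\Delta}{6d}
\]
for large $d$. In the first inequality we paired $i$ with $\Delta-1-i$ and
used $\Delta\le d-1$.

Suppose that a maximum cut leaves $n_0$ edges uncut. Every triangle contains
one of them, so the sum of $\Delta$ over all edges is at most $3dn_0$. The
expected cut is then at least $f_1|E|-n_0/2\ge f_1(|E|-n_0)$. Hence
$\alpha_G\ge f_1=\frac12+(\nu+o(1))/\sqrt d$.
\end{proof}

At larger depths, the construction refutes Eq.~(\ref{eq:conj}) under a
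condition on the tree alone.

\begin{corollary}\label{cor:depth}
Fix $p\ge2$ and $\kappa$. If $d$ is sufficiently large and every maximizer
of $f_T$ is $\kappa$-nondegenerate, then Eq.~(\ref{eq:conj}) fails at depth
$p$ and degree $d$.
\end{corollary}

\begin{proof}
The maximum of $a_T$ does not decrease with depth, so it is at least
$\nu+4\eta$. By Theorem~\ref{th:collapse}, for a suitable $t$ we have
$a_W<\max a_T$ at every maximizer of $a_T$. The angles range over a compact
set, and both functions are continuous. Hence
$\max[(1-\lambda)a_T+\lambda a_W]<\max a_T$ for small $\lambda>0$. Now
construct $G$ as in the proof of Theorem~\ref{th:main}.
\end{proof}

To summarize, short even cycles can make a bipartite graph harder for the
QAOA than its covering tree, even when the angles are optimized for that
graph. The large-loop conjecture fails at depth two in every sufficiently
large degree, by an amount of the same order as the entire advantage over a
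random cut. For fixed angles with phases of order $d^{-1/2}$, the best
worst-case guarantee at any constant depth agrees to leading order with that
of a single layer.

Our arguments are asymptotic in $d$. We have not computed $\delta$ or the
smallest degree to which they apply, and they do not decide the cubic case
at depth $p\ge3$. The angles found numerically in Ref.~\cite{Basso} are
nondegenerate, but we have proved the hypothesis of
Corollary~\ref{cor:depth} only for $p=2$.

\end{document}
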